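# MAXIMAL EXPONENTS OF K-PRIMITIVE MATRICES: A SHORT PROOF FOR POLYHEDRAL CONES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $3\le n\le m$. We give a short, self-contained proof that the largest exponent of a $K$-primitive matrix, as $K$ ranges over the $n$-dimensional polyhedral cones with $m$ extreme rays, is $(n-1)(m-1)$ when $m$ is odd and $n$ is even, and is $(n-1)(m-1)+1$ otherwise. Loewy and Tam obtained this result up to an uncertainty of $1$ in the first case, and Loewy, Perles and Tam removed the uncertainty. Apart from basic facts about cones, the proof uses only the Cayley–Hamilton theorem, polynomial interpolation and the continuity of the roots of a polynomial.

*AMS classification:* 15B48; 05C50.

## 1. Introduction

How many times must a primitive map of a polyhedral cone be applied before it sends every nonzero vector of the cone into the interior? For the orthant $\mathbb R^n_+$, the worst case is Wielandt's number $(n-1)^2+1$ [9]. In 1999 Kirkland raised the question for cones with $m$ extreme rays, and conjectured that $(m-1)^2+1$ steps always suffice (see [5]).

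Write $\Gamma(m,n)$ for the largest number of steps needed over all $n$-dimensional cones with $m$ extreme rays, where $3\le n\le m$. The main theorem of Loewy and Tam [5, Theorem 7.1] says that $\Gamma(m,n)=(n-1)(m-1)+1$ unless $m$ is odd and $n$ is even, and that in the excepted case $\Gamma(m,n)$ is this number or one less. They conjectured the smaller value. The work continued in the series [6], [7], [4], whose last paper, by Loewy, Perles and Tam, establishes
$$\Gamma(m,n)=(n-1)(m-1)+\tfrac12\bigl(1+(-1)^{(n-1)m}\bigr).$$
This note proves the exact formula without assuming any result of those papers.

Two ideas are taken from [5]. The first is to bound the exponent by following an extreme ray into a circuit of extreme rays. For nonnegative matrices this goes back to Sedláček [8] and to Dulmage and Mendelsohn [2]. The second is to build extremal cones from roots of $t^m-ct-(1-c)$, with $c$ near $0$ or $1$. Up to linear isomorphism, our examples are those of [5].

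The saving lies in what has to be verified. The argument of [5] locates the roots of the trinomial, solves the three-dimensional case, and uses that solution to identify the extreme rays and the digraph of each example. It then finds a supporting hyperplane by means of generalized Vandermonde determinants, the Jacobi–Trudi formula and a theorem of Barnard, Dayawansa, Pearce and Weinberg [1]. None of these steps is needed here. This comparison of methods is with [5]. Of the 39-page paper [4], which also classifies the extremal cones of dimension three, I have been able to consult only the abstract, so I claim no priority over it for individual steps.

The contents are as follows.

Section 2 fixes the notation.

In Section 3 both upper bounds are derived from the Cayley–Hamilton theorem. The loss of $1$ for odd $m$ and even $n$ comes from the inequality $\det A^{m-1}\ge0$, and no classification of digraphs is involved.

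In Section 4 a single construction is shown to attain the bounds for all $m$ and $n$. The supporting hyperplane is written down directly, and the number of extreme rays is read off from the upper bound.

Section 5 contains an example and two remarks.

## 2. Preliminaries

Throughout, $n\ge3$ and $K$ is a *proper cone* in $\mathbb R^n$, that is, a closed, pointed convex cone with nonempty interior. It is *polyhedral* if it has finitely many extreme rays. The set of polyhedral cones in $\mathbb R^n$ with exactly $m$ extreme rays is denoted by $\mathcal P(m,n)$, and $K^*$ is the set of linear functionals that are nonnegative on $K$. We use the following standard facts.

- A vector $x$ lies in $\operatorname{int}K$ if and only if $f(x)>0$ for all nonzero $f\in K^*$.
- A combination, with positive coefficients, of $n$ linearly independent vectors of $K$ lies in $\operatorname{int}K$.
- The extreme rays of $K$ lie in $\partial K$ and generate $K$. Every generating set contains a nonzero vector from each of them.

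A real matrix $A$ is *$K$-positive* if $A(K\setminus\{0\})\subseteq\operatorname{int}K$. It is *$K$-primitive* if $AK\subseteq K$ and $A^k$ is $K$-positive for some $k\ge1$. The least such $k$ is the *exponent* $\gamma(A)$. For polyhedral $K$, we write $\gamma(K)$ for the largest exponent of a $K$-primitive matrix.

For $x,y\in K$, write $x\succeq y$ if $x-\varepsilon y\in K$ for some $\varepsilon>0$. This relation is transitive. It is preserved by finite nonnegative combinations and by every matrix that maps $K$ into itself. If $x\succeq y$ and $f\in K^*$, then $f(x)=0$ implies $f(y)=0$. In particular, if $x\succeq y$ and $y\in\operatorname{int}K$, then $x\in\operatorname{int}K$.

**Fact 2.1.** *If $A$ is $K$-primitive, then $Ax\ne0$ for $0\ne x\in K$, and $A(\operatorname{int}K)\subseteq\operatorname{int}K$.*

Indeed, put $k=\gamma(A)$. If $Ax=0$, then $A^kx=0\notin\operatorname{int}K$. If $z\in\operatorname{int}K$, then $z\succeq A^{k-1}z$, so $Az\succeq A^kz\in\operatorname{int}K$.

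It follows that $A^k$ is $K$-positive exactly when $k\ge\gamma(A)$, and that all positive powers of $A$ are $K$-primitive. Also, $\gamma(A)\le k$ as soon as each nonzero extreme vector reaches $\operatorname{int}K$ in at most $k$ steps.

Now let $p(t)=t^n+b_{n-1}t^{n-1}+\dots+b_0$ be a real polynomial with $b_0\ne0$. Its companion matrix $C_p$ acts on the standard basis by
$$C_pe_i=e_{i+1}\quad(1\le i<n),\qquad C_pe_n=-b_0e_1-\dots-b_{n-1}e_n.$$
This matrix is invertible, and $p(C_p)=0$. For $j\in\mathbb Z$, define
$$u_j(p)=e_n^TC_p^{\,j}e_1 .$$
Each $u_j(p)$ depends continuously on $p$, and
$$u_0(p)=\dots=u_{n-2}(p)=0,\qquad u_{n-1}(p)=1. \tag{2.1}$$

**Fact 2.2.** *Let $(v_j)_{j\in\mathbb Z}$ be a linear combination of the sequences $(z^j)_{j\in\mathbb Z}$, where $z$ runs over the roots of $p$. If $v_0=\dots=v_{n-2}=0$, then $v_j=v_{n-1}u_j(p)$ for all $j$.*

Indeed, both sides agree for $0\le j\le n-1$, and both satisfy the recurrence $w_{j+n}+b_{n-1}w_{j+n-1}+\dots+b_0w_j=0$. Since $b_0\neq0$, the recurrence can be run in either direction.

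## 3. Upper bounds for exponents

Part (i) of the next lemma is the core of [5, Lemma 3.1]. Part (ii) saves one step by looking at the constant term of the characteristic polynomial.

**Lemma 3.1.** *Let $B$ be $K$-primitive, and let $0\ne y\in K$ satisfy $By\succeq y$.*

(i) *$B^{n-1}y\in\operatorname{int}K$.*

(ii) *If, in addition, $(-1)^n\det B\ge0$ and $y=Bx$ with $x\in K$, then $B^{n-1}x\in\operatorname{int}K$.*

*Proof.* Fix a nonzero $f\in K^*$. Since $B^{j+1}y\succeq B^jy$ for all $j\ge 0$, if one term of the sequence $f(y),f(By),f(B^2y),\dots$ vanishes, then so do all earlier terms.

(i) Suppose $f(B^{n-1}y)=0$. Then the first $n$ terms vanish, and by the Cayley–Hamilton theorem all terms vanish. This contradicts the primitivity of $B$.

(ii) Suppose $f(B^{n-1}x)=0$. Then $f(Bx)=\dots=f(B^{n-1}x)=0$, and the Cayley–Hamilton theorem gives
$$f(B^nx)+(-1)^n(\det B)\,f(x)=0 .$$
The second summand is nonnegative. The first equals $f(B^{n-1}y)$, which is positive by (i). This is a contradiction. ∎

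**Theorem 3.2.** *Let $K\in\mathcal P(m,n)$ and let $A$ be $K$-primitive. Then $\gamma(A)\le(n-1)(m-1)+1$. If $m$ is odd and $n$ is even, then $\gamma(A)\le(n-1)(m-1)$.*

*Proof.* Let $x_1,\dots,x_m$ span the extreme rays, and write $Ax_i=\sum_ja_{ij}x_j$ with $a_{ij}\ge0$. By Fact 2.1, for each $i$ we can choose an index $\sigma(i)$ with $a_{i\sigma(i)}>0$. Then $Ax_i\succeq x_{\sigma(i)}$.

We may take $\sigma$ not to be a permutation. Indeed, some row of $(a_{ij})$ has two positive entries, since otherwise every $A^kx_1$ would lie on an extreme ray. So there are two choices of $\sigma$ that differ at exactly one index, and they cannot both be permutations. With such a $\sigma$, every cycle of $\sigma$ has length at most $m-1$.

Fix $i$. The sequence $i,\sigma(i),\sigma^2(i),\dots$ first enters a cycle after $w\ge0$ steps. If the cycle has length $l$, then $w+l\le m$. The vector $y=x_{\sigma^w(i)}$ satisfies $A^wx_i\succeq y$ and $A^ly\succeq y$. By Lemma 3.1(i), applied to $B=A^l$,
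$$A^{w+(n-1)l}x_i\in\operatorname{int}K .$$
Moreover,
$$w+(n-1)l\le m+(n-2)l\le m+(n-2)(m-1)=(n-1)(m-1)+1 .$$
This proves the first assertion. As $n\ge3$, equality holds throughout only if $l=m-1$ and $w=1$.

Now let $m$ be odd and $n$ even. Only an index $i$ with $l=m-1$ and $w=1$ needs further attention. Put $B=A^{m-1}$, so that
$$(-1)^n\det B=(\det A)^{m-1}\ge0 .$$
Every $j\ne i$ lies on the cycle, and hence satisfies $Bx_j\succeq x_j$. If $a_{ii}>0$, then $Ax_i\succeq x_i$, and so $Bx_i\succeq x_i$ too. Thus $Bx_j\succeq x_j$ whenever $a_{ij}>0$. Summing with the weights $a_{ij}$ gives $BAx_i\succeq Ax_i$, and applying $A^{m-2}$ gives $B(Bx_i)\succeq Bx_i$. By Lemma 3.1(ii),
$$A^{(n-1)(m-1)}x_i=B^{n-1}x_i\in\operatorname{int}K. \qquad ∎$$

## 4. The maximum value

We now prove the main result.

**Theorem 4.1.** *For all integers $m,n$ with $3\le n\le m$,*
$$\max\{\gamma(K):K\in\mathcal P(m,n)\}=\begin{cases}(n-1)(m-1)&\text{if $m$ is odd and $n$ is even},\\(n-1)(m-1)+1&\text{otherwise.}\end{cases}$$

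By Theorem 3.2, it remains to give examples. These will be companion matrices of divisors of
$$h_c(t)=t^m-ct-(1-c).$$
The first lemma reduces the task to a sign condition on $m$ consecutive numbers $u_j(p)$.

**Lemma 4.2.** *Let $0<c<1$, and let $p$ be a real monic divisor of $h_c$ of degree $n$ with $p(1)=0$. Let $r\ge0$ be an integer such that $u_j(p)\ge0$ for $-r\le j\le m-1-r$. Then there is a polyhedral cone $K$ in $\mathbb R^n$, with at most $m$ extreme rays, such that $A=C_p$ is $K$-primitive and*
$$\gamma(A)>r+m(n-2).$$

*Proof.* Since $h_c(0)\ne0$, the matrix $A$ is invertible. Put $x_j=A^je_1$ for $j\in\mathbb Z$, and let $K$ be the cone generated by the $m$ vectors $x_{-r},\dots,x_{m-1-r}$.

The vectors $x_0,\dots,x_{n-1}$ form the standard basis, so any $n$ consecutive $x_j$ form a basis. Hence $K$ has nonempty interior. Since $p(1)=0$, every column of $A$ has sum $1$. So every $x_j$ has coordinate sum $1$, and $K$ is pointed. Being finitely generated, $K$ is closed and has at most $m$ extreme rays.

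As $p$ divides $h_c$, we have $A^m=cA+(1-c)I$. In particular $x_{m-r}=cx_{1-r}+(1-c)x_{-r}\in K$. Therefore $AK\subseteq K$, and $x_j\in K$ for all $j\ge-r$. The binomial theorem gives
$$A^{mk}x_j=\sum_{i=0}^k\binom ki c^i(1-c)^{k-i}\,x_{j+i}\qquad(k\ge0). \tag{4.1}$$

Take $k=n-1$ and $j\ge -r$. The right side of (4.1) is then a positive combination of $n$ independent vectors of $K$. So $A^{m(n-1)}$ maps every generator into $\operatorname{int}K$, and $A$ is $K$-primitive.

Next take $k=n-2$ and $j=0$. By (4.1), the vector $A^{r+m(n-2)}x_{-r}=A^{m(n-2)}x_0$ is a combination of $x_0,\dots,x_{n-2}$, so its last coordinate is $0$. By hypothesis, the last coordinate is nonnegative on the generators, and hence is a nonzero element of $K^*$. Thus $A^{r+m(n-2)}$ is not $K$-positive. ∎

The sign condition will come, by perturbation, from the following lemma. It plays the role of [5, Lemma 7.3].

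**Lemma 4.3.** *Let $3\le n\le N$, where $n$ is odd or $N$ is even. Then $t^N-1$ has a real monic divisor $p$ of degree $n$ such that $p(1)=0$ and*
$$u_j(p)>0\quad\text{whenever}\quad j\not\equiv0,1,\dots,n-2\pmod N .$$

We deduce the theorem first, and prove the lemma afterwards.

*Proof of Theorem 4.1.* Put $N=m-1$ if $m$ is odd and $n$ is even, and $N=m$ otherwise. The value to be attained is then $N+(n-2)(m-1)$. The pair $n,N$ satisfies the hypotheses of Lemma 4.3; let $p$ be the polynomial it provides. Put
$$r=N-n+1,\qquad J=\{j\in\mathbb Z:-r\le j\le m-1-r\}\setminus\{0,\dots,n-2\}.$$
Thus $J$ consists of $n-1-N,\dots,-1$, together with $n-1$ if $N=m-1$. By Lemma 4.3, $u_j(p)>0$ for all $j\in J$.

Let $c_0=m-N\in\{0,1\}$. The polynomial $h_{c_0}$ is $t^N-1$ or $t(t^N-1)$, so it has simple roots and is divisible by $p$. Surround its roots by disjoint discs of equal radius centered at them. For real $c$ near $c_0$, each disc contains exactly one root of $h_c$, and this root tends to the center as $c\to c_0$.

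Let $p_c$ be the monic polynomial whose roots are the $n$ roots of $h_c$ in the discs centered at roots of $p$. This family of discs is invariant under conjugation, so $p_c$ is real. Since $p(1)=h_c(1)=0$, we have $p_c(1)=0$. Finally, $p_c\to p$ as $c\to c_0$. We can therefore fix $c\in(0,1)$ so close to $c_0$ that $u_j(p_c)>0$ for all $j$ in the finite set $J$.

By (2.1), $u_j(p_c)=0$ for $0\le j\le n-2$. So Lemma 4.2 applies to $p_c$. It gives a cone $K$ with $m'\le m$ extreme rays and a $K$-primitive matrix $A$ with
$$\gamma(A)\ge r+m(n-2)+1=N+(n-2)(m-1)\ge(n-1)(m-1).$$
If $m'<m$, Theorem 3.2 would give $\gamma(A)\le(n-1)(m-2)+1<(n-1)(m-1)$. Hence $K\in\mathcal P(m,n)$, and $A$ attains the bound of Theorem 3.2. ∎

It remains to prove Lemma 4.3. For odd $n$, the argument is the classical construction of a facet of a cyclic polytope on the trigonometric moment curve (compare Gale [3]). For even $n$, it is an alternation argument of the kind used for Chebyshev polynomials.

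*Proof of Lemma 4.3.* Put $\omega=e^{2\pi i/N}$ and $k=\lfloor(n-1)/2\rfloor\ge1$. Let $p$ be the monic polynomial whose roots are $\omega^{-k},\dots,\omega^{k}$, together with $-1$ if $n$ is even. These are $n$ distinct $N$th roots of unity. They include $1$ and are closed under conjugation. So $p$ is a real divisor of $t^N-1$ of degree $n$, and $p(1)=0$.

By Fact 2.2, it suffices to find a linear combination $(v_j)$ of the sequences $(z^j)$, with $p(z)=0$, such that
$$v_0=\dots=v_{n-2}=0,\qquad v_{n-1},\dots,v_{N-1}>0 . \tag{4.2}$$
(Such a combination automatically has period $N$.) Put
$$s_j=\cos\frac{(2j-n+2)\pi}{N}\qquad(j\in\mathbb Z).$$
Since $s_j$ is a linear combination of $\omega^j$ and $\omega^{-j}$, the sequence $(g(s_j))$ is a combination of the permitted kind for every polynomial $g$ of degree at most $k$. From the shape of the cosine,
$$s_{n-2-j}=s_j,\qquad s_0<s_1<\dots<s_{\lfloor n/2\rfloor-1},\qquad s_j<s_0\quad(n-1\le j\le N-1). \tag{4.3}$$

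Suppose first that $n=2k+1$. Take
$$v_j=(s_0-s_j)(s_1-s_j)\cdots(s_{k-1}-s_j).$$
Then $v_j=0$ for $0\le j\le k-1$, and by the symmetry in (4.3) for $0\le j\le n-2$. For $n-1\le j\le N-1$, every factor is positive. So (4.2) holds.

Suppose now that $n=2k+2$. Let $g$ be the real polynomial of degree at most $k$ with $g(s_j)=(-1)^j$ for $0\le j\le k$, and take
$$v_j=g(s_j)-(-1)^j .$$
This is permitted because $-1$ is a root of $p$. We have $v_j=0$ for $0\le j\le k$, and by the symmetry $j\mapsto 2k-j$ for $0\le j\le n-2$. The polynomial $g$ changes sign on each of the $k$ intervals $(s_{\nu-1},s_\nu)$, $1\le\nu\le k$, and so has a zero $\xi_\nu$ in each. As $g(s_0)=1$, it follows that
$$g(s)=\prod_{\nu=1}^k\frac{\xi_\nu-s}{\xi_\nu-s_0}>1\qquad\text{for } s<s_0 .$$
By (4.3), $v_j>0$ for $n-1\le j\le N-1$. So (4.2) holds in this case as well. ∎

## 5. Remarks

**Example 5.1.** For $n=4$ and $N=6$, Lemma 4.3 gives $p(t)=t^4-t^3+t-1$, and the sequence $u_j(p)$ repeats the block $0,0,0,1,1,1$. Perturbing $p$ to a divisor of $t^6-ct-(1-c)$ with $c$ near $0$ gives a cone in $\mathcal P(6,4)$ of exponent $16$. Perturbing the same $p$ to a divisor of $t^7-ct-(1-c)$ with $c$ near $1$ gives a cone in $\mathcal P(7,4)$ of exponent $18$.

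**Remark 5.2.** The proof of Theorem 3.2 uses the parities of $m$ and $n$ only through the sign of a determinant. It therefore shows, for all $m$ and $n$, that $\gamma(A)=(n-1)(m-1)+1$ forces $(-1)^n(\det A)^{m-1}<0$.

**Remark 5.3.** The argument determines the maximum without describing all the cones and matrices that attain it. That separate question is treated for $m=n$, $m=n+1$ and $n=3$ in [5, Section 8]; see also [4].
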